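\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sp}{{\mathbb S^2}}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Surface energy of Coulomb crystals]{Surface energy of Coulomb crystals: \\ curved and polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Madelung energy, Surface tension, Lattice points, Diophantine condition, Fourier analysis}

\begin{document}

\begin{abstract}
We cut a large convex piece out of a neutral periodic arrangement of charges in $\R^3$ and find the second term in the asymptotics of its Coulomb energy. For smooth domains of positive curvature this term is the integral of an explicit surface tension, and the remainder is smaller by a power. For polyhedra with irrational facets we obtain the same term under a condition of Brjuno type, which for Wigner crystals is also necessary. Almost every orientation of a polyhedron has a third term, of the order of the edge length, while a residual set of orientations has infinite surface energy. No averaging over the position of the crystal is used.
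\end{abstract}

\maketitle

\section{Introduction and Main Results}

The electrostatic energy of a large finite crystal is expected to consist of a volume term, given by the Madelung constant, followed by a term proportional to the area of the boundary. Computations of the second term for particular faces of rock salt go back to Born and Stern \cite{BS}. Its existence for general shapes is delicate, because charge left on the boundary interacts with the whole sample. Tasker \cite{Ta} showed that a polar face has infinite surface energy, and the polar directions of a crystal are dense in the sphere. Background on Coulomb lattice sums can be found in \cite{Book} and \cite{Le}.

For rapidly decaying pair potentials, Blanc, Le Bris and Lions \cite{BLL} obtained a surface term along special sequences of scales. Rosakis \cite{Ro1}, \cite{Ro2} identified the surface tension by counting bonds. He treated plane regions, lattice polyhedra and, after an average over translations, more general bodies in $\R^3$. These arguments need absolutely convergent bond sums.

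For the Coulomb potential, crystals assembled from whole unit cells are treated in \cite{Sm}, and finite-size corrections for such crystals were recently computed in \cite{ZHH}, \cite{HH}. The Madelung series over expanding bodies is studied in \cite{BBT}, \cite{BBP}; over balls it diverges. Boundary charges can change even the volume term, see \cite{LLS}. The work closest to ours is that of Kr\"uger \cite{Kr}. He averaged the energy over all positions and orientations of the sample, and found a surface energy that does not depend on the crystal structure.

We know of no result giving the surface term of an individual Coulomb crystal with a curved boundary or with irrational facets. This is the problem considered here. Dimension three is critical for it. A body of size $L$ with net charge $Q$ pays an energy of order $Q^2/L$. Hlawka's bound $Q=O(L^{3/2})$ for smooth convex bodies \cite{Hl} therefore allows an error as large as the surface term itself.

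Let $\Lambda\subset\R^3$ be a lattice, let $q_1,\dots,q_J$ be charges at points $a_1,\dots,a_J$, and put $\bar q=q_1+\dots+q_J$. The crystal is the measure
$$
\mu=\sum_{j}q_j\sum_{\lambda\in\Lambda}\delta_{a_j+\lambda}-\bar q\,dx .
$$
The case $\bar q=0$ is an ionic crystal, and the case $J=1$ is a Wigner crystal in its uniform background. The energy of the part of the crystal in a bounded set $\Omega$ is
$$
E(\Omega)=\frac12\iint\limits_{x,y\in\Omega,\ x\ne y}\frac{d\mu(x)\,d\mu(y)}{|x-y|}.
$$

Throughout, $k$ runs over the \emph{nonzero} vectors of the dual lattice $\Lambda^*$, and $\ee(t)=e^{2\pi it}$. The structure factor and the autocorrelation of the crystal are
$$
S(k)=\sum_j q_j\ee(-k\cdot a_j),\qquad
w=\sum_{i,j}q_iq_j\sum_{\lambda\in\Lambda}\delta_{a_j-a_i+\lambda}-\bar q^{\,2}dv .
$$
For $n\in\Sp$ we set
$$
B(n)=\sum_{|k\times n|<1}\frac{|S(k)|^2}{|k|^2|k\times n|},\qquad
B_0(n)=\sum_{|k\times n|<1}\frac{1}{|k|^2|k\times n|}.
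$$
A term with zero numerator counts as $0$, and any other term with $k\times n=0$ counts as $+\infty$. Fix $\chi\in C_c^\infty(\R^3)$ equal to $1$ near the origin. The Madelung energy per unit volume and the surface tension are
\begin{align}
\M&=\frac12\lim_{R\to\infty}\int_{v\ne0}\frac{\chi(v/R)}{|v|}\,dw(v),\label{def-M}\\
\sigma(n)&=-\frac14\lim_{R\to\infty}\int_{v\ne0}\frac{|v\cdot n|}{|v|}\,\chi(v/R)\,dw(v)\quad\text{if }B(n)<\infty,\label{def-sigma}
\end{align}
and $\sigma(n)=+\infty$ if $B(n)=\infty$. We show below that the limits exist and do not depend on $\chi$. Formula \eqref{def-sigma} is a summed version of the bond counting formula of \cite{Ro1}. The function $\sigma$ is bounded below and integrable, but it is infinite on a dense $G_\delta$ set (Lemma \ref{Lem-sigma}).

\subsection{Standing Assumptions} The following hold in the whole paper.
\begin{itemize}
\item[(i)] (Crystal) $\Lambda$ has covolume one, the points $a_j$ are distinct modulo $\Lambda$, and the $q_j$ are real and nonzero.
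\item[(ii)] (Shape) $D$ is a compact convex set with interior points, $n$ is its outer unit normal, and $\Sigma(D)=\int_{\partial D}\sigma(n)\,dS$.
\item[(iii)] (Scaling) $\Omega=LD+z$, where $L\ge2$ and $z\in\R^3$. All asymptotic statements refer to $L\to\infty$ and are uniform in $z$.
\end{itemize}

\begin{theorem}(\textbf{Curved crystals})\label{Thm-curved}
Let $\partial D$ be $C^\infty$ with everywhere positive Gaussian curvature. Then $\Sigma(D)$ is finite, and for every $\e>0$
$$
E(\Omega)=\M|D|L^3+\Sigma(D)L^2+O\big(L^{2-\frac1{28}+\e}\big).
$$
If $D$ is the unit ball, then $\Sigma(D)=\frac\pi2\sum_jq_j^2$.
\end{theorem}

Thus the averaged value found in \cite{Kr} is attained by every single large ball. We turn to polyhedra.

\begin{definition}
Let $D$ be a convex polyhedron with facet normals $n_i$. It is \emph{irrational} if $k\times n_i\ne0$ for all $k$ and $i$. A \emph{flag} is a pair $(n,u)$ with $n=n_i$ and $u=n_i\times n_j/|n_i\times n_j|$, where $n_i$ and $n_j$ are not parallel. We call $D$ \emph{strongly Diophantine} if for every flag and every $\e>0$
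\begin{equation}\label{Dioph}
\inf_k\ |k|^{1+\e}\,|k\times n|\,|k\cdot u|>0 .
\end{equation}
\end{definition}

\begin{theorem}(\textbf{Polyhedral crystals})\label{Thm-poly}
Let $D$ be an irrational convex polyhedron.
\begin{itemize}
\item[(a)] If $B_0(n_i)<\infty$ for all $i$, then $\Sigma(D)$ is finite and
$$
E(\Omega)=\M|D|L^3+\Sigma(D)L^2+o(L^2).
$$
\item[(b)] If $B(n_i)=\infty$ for some $i$, then $L^{-2}\big(E(\Omega)-\M|D|L^3\big)\to+\infty$.
\end{itemize}
\end{theorem}

If $\inf_k|S(k)|>0$, as for every Wigner crystal, then exactly one of the two cases occurs. The next result gives one more term.

\begin{theorem}(\textbf{Edge term})\label{Thm-edge}
Let $D$ be a strongly Diophantine convex polyhedron. Then $\Sigma(D)$ is finite, and there is a real number $\kappa(D)$, given by \eqref{kappa} below, such that for every $\e>0$
$$
E(\Omega)=\M|D|L^3+\Sigma(D)L^2+\kappa(D)L+O\big(L^{\frac45+\e}\big).
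$$
\end{theorem}

\begin{cor}(\textbf{Orientation})\label{Cor}
Let $D$ be any convex polyhedron.
\begin{itemize}
\item[(a)] Theorem \ref{Thm-edge} applies to almost every rotation of $D$, and Theorem \ref{Thm-poly}(b) applies to a residual set of rotations.
\item[(b)] Suppose that the $n_i$ and a basis of $\Lambda$ have algebraic coordinates. If $n\cdot\lambda\ne0$ and $u\cdot k\neq0$ for all flags, all $\lambda\in\Lambda\setminus\{0\}$ and all $k$, then Theorem \ref{Thm-edge} applies to $D$.
\end{itemize}
\end{cor}

\begin{remark}
Section \ref{further} relates the remainder in Theorem \ref{Thm-curved} to the lattice point problem, and lists the cases that we do not treat.
\end{remark}

\subsection{Preliminaries}
We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Constants may depend on the crystal, on $D$, on fixed cut-off functions, and on the exponents $\e$ and $N$, where $N$ is arbitrarily large. The notation $X\sim Y$ means $Y\le X<2Y$. We put $\hat f(\xi)=\int f(x)\ee(-\xi\cdot x)dx$, and assume, as we may, that $0$ is interior to $D$.

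Let $\Pi_a=\sum_{\lambda\in\Lambda}\delta_{a+\lambda}$, and let $\nu=\sum q_j\delta_{a_j}-\bar q\,da$ on $\T=\R^3/\Lambda$. Since $\nu(\T)=0$,
\begin{equation}\label{superpose}
\mu=\int\Pi_a\,d\nu(a)=\int(\Pi_a-dx)\,d\nu(a),\qquad w=\iint\Pi_{b-a}\,d\nu(a)\,d\nu(b).
\end{equation}
Let $W$ be defined like $w$, with $|\nu|$ in place of $\nu$. If $f$ is continuous with compact support and $\sum|\hat f(k)|<\infty$, Poisson summation gives
\begin{equation}\label{Poisson}
\int f\,dw=\sum_k|S(k)|^2\hat f(k).
\end{equation}

We decompose the Coulomb kernel into positive definite pieces, following Fefferman and de la Llave \cite{FL}; see also \cite{HS}. Fix a smooth radial $\psi\ge0$ supported in $\{|x|<1/2\}$, normalized so that $\varphi=\psi*\psi$ has integral $1$ along each ray from the origin. Then $\varphi\ge0$, $\hat\varphi=\hat\psi^2\ge0$, and
$$
\frac1{|v|}=\int_0^\infty\varphi(v/r)\frac{dr}{r^2}.
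$$
For a finite real measure $m$ with compact support define the seminorm
\begin{align*}
\|m\|_r^2&=\iint\varphi\Big(\frac{x-y}r\Big)dm(x)\,dm(y)=r^3\int|\hat m(\xi)|^2\hat\varphi(r\xi)\,d\xi\\
&=r^{-3}\int\Big(\int\psi\Big(\frac{x-y}r\Big)dm(x)\Big)^2dy .
\end{align*}
Note that $|m|\le m'$ implies $\|m\|_r\le\|m'\|_r$.

For $R\ge1$ set $U_R(v)=\int_0^R\varphi(v/r)r^{-2}dr$ if $v\ne0$, and $U_R(0)=-\varphi(0)/R$. Then
\begin{equation}\label{split}
U_R(v)+\int_R^\infty\varphi(v/r)\frac{dr}{r^2}=\frac{\one_{v\ne0}}{|v|}\qquad\text{for all }v .
\end{equation}
The function $U_R$ vanishes for $|v|\ge R$, and $\int|U_R|\,dW\lesssim R^2$. Moreover
\begin{equation}\label{change}
U_R(v)=\one_{v\ne0}\frac{\chi(v/R)}{|v|}+\frac{\theta_0(v/R)}R,\qquad
\theta_0(v)=\frac{1-\chi(v)}{|v|}-\int_0^1\varphi(sv)\,ds,
\end{equation}
and $\theta_0\in C_c^\infty(\R^3)$. By \eqref{Poisson}, the quantities $c(r):=\int\varphi(v/r)\,dw$ and $\int\theta_0(v/r)\,dw$ are $O(r^{-N})$ for $r\ge1$. By \eqref{split}, the right-hand side of the next formula does not depend on $R$. Hence the limit \eqref{def-M} exists, and
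\begin{equation}\label{M}
\M=\frac12\int U_R\,dw+\frac12\int_R^\infty c(r)\frac{dr}{r^2}.
\end{equation}

Let $\mu_\Omega$ be the restriction of $\mu$ to $\Omega$, and put
\begin{gather*}
g_\Omega(v)=|\Omega\cap(\Omega-v)|,\qquad
\Delta_\Omega=\sup_{a,v}\big|\Pi_a(\Omega\cap(\Omega-v))-g_\Omega(v)\big|,\\
Q_r(y)=\int_\Omega\psi\Big(\frac{x-y}r\Big)d\mu(x),\qquad
T_r=r^{-3}\int_{\mathrm{dist}(y,\partial\Omega)\le r}Q_r(y)^2\,dy .
\end{gather*}
Thus $T_r$ measures the boundary charge at scale $r$, and $0\le T_r\le\|\mu_\Omega\|_r^2$.

\begin{lem}\label{Lem-split}
For $r,R\ge1$ we have
\begin{equation}\label{interior}
\|\mu_\Omega\|_r^2=c(r)|\Omega|+T_r+O(L^2r^{-N}),
\end{equation}
and
\begin{multline}\label{energy}
E(\Omega)-\M|\Omega|=\frac12\int U_R\,(g_\Omega-|\Omega|)\,dw+\frac12\int_R^\infty T_r\frac{dr}{r^2}\\
+O(R^2\Delta_\Omega+L^2R^{-N}).
\end{multline}
\end{lem}

\begin{proof}
Let $I$ be the set of points of $\Omega$ at distance more than $r$ from $\partial\Omega$. Then $\|\mu_\Omega\|_r^2=T_r+r^{-3}\int_IQ_r^2$. On $I$ the function $Q_r$ equals the periodic function $r^3\sum_kS(k)\hat\psi(rk)\ee(k\cdot y)$, which is $O(r^{-N})$ and has mean square $r^3c(r)$. The convex set $I$ is a union of period cells up to a set of volume $O(L^2)$, and $|\Omega\setminus I|\lesssim L^2r$. This gives \eqref{interior}.

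By \eqref{split},
$$
E(\Omega)=\frac12\iint U_R(y-x)\,d\mu_\Omega(x)\,d\mu_\Omega(y)+\frac12\int_R^\infty\|\mu_\Omega\|_r^2\frac{dr}{r^2}.
$$
By \eqref{superpose}, the double integral equals
\begin{multline}\label{pairs}
\iint\Big(\int U_R(v)\,\Pi_a(\Omega\cap(\Omega-v))\,d\Pi_{b-a}(v)\Big)d\nu(a)\,d\nu(b)\\
=\int U_R\,g_\Omega\,dw+O(R^2\Delta_\Omega).
\end{multline}
Now insert \eqref{interior} and subtract $|\Omega|$ times \eqref{M}.
\end{proof}

The first part of the next lemma is the classical formula for the slope of the covariogram \cite{Ma}.

\begin{lem}\label{Lem-cov}
Put $h_2(v)=-\frac12\int_{\partial D}|v\cdot n|\,dS$. For all $v$,
$$
g_\Omega(v)=|D|L^3+h_2(v)L^2+O(L|v|^2).
$$
If $D$ is a polyhedron, there are a constant $C_1\ge2$ and continuous functions $h_1,h_0$, with $|h_j(v)|\lesssim|v|^{3-j}$, such that
$$
g_\Omega(v)=|D|L^3+h_2(v)L^2+h_1(v)L+h_0(v)\qquad\text{for }L\ge C_1|v| .
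$$
\end{lem}

\begin{proof}
Since $g_\Omega(v)=L^3g_D(v/L)$, we study $g_D$. Let $D'$ be the projection of $D$ onto $v^\perp$, and let $\ell(y)$ be the length of the chord of $D$ above $y\in D'$. Then
$$
g_D(v)=\int_{D'}(\ell-|v|)_+\,dy=|D|-|v||D'|+\int_{D'}(|v|-\ell)_+\,dy,
$$
and $|v||D'|=-h_2(v)$. The function $\ell$ is concave and nonnegative, with $\ell(0)\ge c>0$. So $\ell\ge t$ on $(1-t/c)D'$ for $t\le c$, and $|\{\ell<t\}|\lesssim t$ for all $t>0$. The last integral is therefore $O(|v|^2)$.

If $D=\bigcap_i\{n_i\cdot x\le c_i\}$ and $|v|=1$, then
$$
D\cap(D-sv)=\bigcap_i\{n_i\cdot x\le c_i-s(n_i\cdot v)_+\}.
$$
Any three of these planes with independent normals meet in a point that is affine in $s$. The slack of this point in another constraint has the form $\alpha+\beta s$, where $\alpha$ lies in a fixed finite set and $|\beta|\lesssim1$. Hence none of the slacks changes sign on an interval $0<s\le1/C_1$ independent of $v$. On this interval the combinatorial type is constant, and a fixed triangulation shows that $g_D(sv)$ is a polynomial in $s$ of degree at most three. Its first two coefficients were found above. Interpolation at $L=jC_1|v|$, $j=1,\dots,4$, gives the continuity and the bounds for $h_1$ and $h_0$.
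\end{proof}

Define $\sigma_R(n)=-\frac14\int U_R(v)|v\cdot n|\,dw(v)$. The two lemmas give, for every $D$ and $R\ge1$,
\begin{multline}\label{main}
E(\Omega)-\M|\Omega|=L^2\int_{\partial D}\sigma_R(n)\,dS+\frac12\int_R^\infty T_r\frac{dr}{r^2}\\
+O(R^2\Delta_\Omega+LR^4+L^2R^{-N}).
\end{multline}

\subsection{The surface tension}
We use repeatedly that, by comparison with an integral,
\begin{equation}\label{tube}
\sum_k|k|^{-2}(1+|k\times n|)^{-4}\lesssim1\qquad\text{uniformly in }n\in\Sp .
\end{equation}

\begin{lem}\label{Lem-sigma}
The limit \eqref{def-sigma} exists when $B(n)<\infty$, and does not depend on $\chi$. Moreover:
\begin{itemize}
\item[(i)] $\sigma_R\ge-C$, and $\sigma_R(n)\to\sigma(n)\in(-\infty,+\infty]$ for every $n$;
\item[(ii)] $\|\sigma-\sigma_R\|_{L^1(\Sp)}\lesssim1/R$, and the mean of $\sigma$ over $\Sp$ is $\frac18\sum_jq_j^2$;
\item[(iii)] $\{n:\sigma(n)=\infty\}$ is a dense $G_\delta$ subset of $\Sp$.
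\end{itemize}
\end{lem}

\begin{proof}
For $\theta\in C_c^\infty(\R^3)$ and $r\ge1$ put $s^\theta_r(n)=-\frac12\int|v\cdot n|\,\theta(v/r)\,dw$. Then
$$
\sigma_R=\sigma_1+\frac12\int_1^Rs_r^\varphi\,\frac{dr}{r^2},\qquad|\sigma_1|\lesssim1 .
$$
Let $G$ be the Fourier transform of $-\frac12|v\cdot n|\theta(v)$. From the identity $2\pi^2|t|=\int_\R(1-\cos2\pi st)s^{-2}ds$ we get
$$
G(\zeta)=\frac1{8\pi^2}\int_\R\frac{\hat\theta(\zeta+sn)+\hat\theta(\zeta-sn)-2\hat\theta(\zeta)}{s^2}\,ds .
$$
Use Taylor's formula on $|s|\le|\zeta|/2$. For $|\zeta|\ge\min|k|$ this gives
\begin{equation}\label{G}
G(\zeta)=\frac1{4\pi^2}\int_{|s|>|\zeta|/2}\frac{\hat\theta(\zeta+sn)}{s^2}\,ds+O(|\zeta|^{-6}).
\end{equation}
The integral is $O(|\zeta|^{-2}(1+|\zeta\times n|)^{-6})$. So \eqref{Poisson} applies, $s_r^\theta(n)=r^4\sum|S(k)|^2G(rk)$, and
\begin{equation}\label{upper}
|s^\theta_r(n)|\lesssim\Theta_r(n)+r^{-2},\qquad
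\Theta_r(n)=r^2\sum_k\frac{|S(k)|^2}{|k|^2(1+r|k\times n|)^6}.
\end{equation}

For $\theta=\varphi$ the integrand in \eqref{G} is nonnegative. Choose $c_0\le\min(1,\frac1{10}\min|k|)$ so that $\hat\varphi$ is bounded below by a positive constant on $\{|\zeta|\le2c_0\}$. If $|\zeta\times n|\le c_0$, the range $|s+\zeta\cdot n|\le c_0$ contributes $\gtrsim|\zeta|^{-2}$ to the integral. Hence
\begin{equation}\label{lower}
s_r^\varphi(n)\ge c\,r^2\sum_{|k\times n|\le c_0/r}\frac{|S(k)|^2}{|k|^2}-Cr^{-2}.
\end{equation}
It follows that $\sigma_R\ge-C$, and that $\sigma_R(n)$ has a limit $\sigma_\infty(n)$, possibly $+\infty$. Integrating \eqref{upper} and \eqref{lower} against $r^{-2}dr$, and using \eqref{tube}, we find
$$
cB(n)-C\le\sigma_\infty(n)\le C(1+B(n)).
$$

Let $\sigma_R^\chi$ be the expression whose limit is taken in \eqref{def-sigma}, including the factor $-\frac14$. By \eqref{change}, $\sigma_R-\sigma_R^\chi=s_R^{\theta_0}/(2R)$. If $B(n)<\infty$, each term of $\Theta_R(n)/R$ tends to zero. It is also dominated by $|S(k)|^2|k|^{-2}|k\times n|^{-1}(1+|k\times n|)^{-5}$, which is summable. So $\sigma_R^\chi(n)\to\sigma_\infty(n)$. This proves the first assertion and (i).

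Next, $\int_\Sp(1+r|k\times n|)^{-6}dn\lesssim(r|k|)^{-2}$, and so $\|\Theta_r\|_{L^1}\lesssim\sum|k|^{-4}\lesssim1$. By \eqref{upper}, both $\sigma-\sigma_R$ and $\sigma_R-\sigma_R^\chi$ are $O(1/R)$ in $L^1(\Sp)$. The mean of $|v\cdot n|$ over the sphere is $|v|/2$, so the mean of $\sigma_R^\chi$ is
$$
\frac18w(\{0\})-\frac18\int\chi(v/R)\,dw=\frac18\sum_jq_j^2+O(R^{-N}).
$$
This proves (ii).

Finally, $B$ is lower semicontinuous, so $\{B=\infty\}$ is a $G_\delta$ set. It contains $k/|k|$ whenever $S(k)\ne0$. The characters $k\mapsto\ee(-k\cdot a_j)$ are distinct. Hence the average of $|S|^2$ over a large lattice cube is close to $\sum q_j^2$, uniformly in the position of the cube. So $\{S\ne0\}$ is relatively dense in $\R^3$, and its directions are dense in $\Sp$.
\end{proof}

\section{Proofs of the theorems}

From now on $\eta\ge0$ is a smooth function of integral one supported in the unit ball, and $\eta_\delta=\delta^{-3}\eta(\cdot/\delta)$.

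\medskip
\noindent\textbf{Proof of Theorem \ref{Thm-curved}.}
We may assume that $L$ is large. The image of $dS$ under the Gauss map has bounded density. So Lemma \ref{Lem-sigma}(ii) shows that $\Sigma(D)$ is finite, gives its value for the ball, and yields $\int_{\partial D}|\sigma-\sigma_R|\,dS\lesssim1/R$. By Lemma \ref{Lem-lens} below, $\Delta_\Omega\lesssim L^{3/2}\log L$. Taking $R=L^{1/6}$ in \eqref{main}, we obtain
\begin{equation}\label{reduced}
E(\Omega)-\M|\Omega|-\Sigma(D)L^2=\frac12\int_R^\infty T_r\frac{dr}{r^2}+O(L^{11/6}\log L).
\end{equation}
Write $t=\min(r,L)$. We shall prove that
\begin{align}
\|\mu_\Omega\|_r^2&\lesssim L^\e(L^2+Lr^2)&&\text{for }R\le r\le L,\label{middle}\\
\|\mu_\Omega\|_r^2&\lesssim L^{52/25}\,t^{22/25}&&\text{for }r\ge L^{27/28}.\label{top}
\end{align}
Use the first bound for $r\le L^{27/28}$ and the second for larger $r$. The integral in \eqref{reduced} is then $O(L^{11/6+\e}+L^{55/28+\e}+L^{49/25})$, and the theorem follows.

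\medskip
\noindent\textbf{Smoothing.} By \eqref{superpose} it is enough to estimate $\|\one_\Omega(\Pi_a-dx)\|_r$ uniformly in $a$, so we may take $z=0$. Let $L^{-1}\le\delta\le1$, and put
$$
L_\pm=L\pm C\delta,\qquad f_\pm=\one_{L_\pm D}*\eta_\delta,\qquad m_\pm=f_\pm(\Pi_a-dx),
$$
with $C$ so large that $f_-\le\one_\Omega\le f_+$. The function $f_+-f_-$ is supported within distance $O(\delta)$ of $\partial\Omega$. Its integral is $O(\delta L^2)$, and its integral over any ball of radius $r$ is $O(\delta t^2)$. Hence $\|(f_+-f_-)dx\|_r\lesssim\delta Lt$. Now
\begin{gather*}
\one_\Omega(\Pi_a-dx)=m_+-(f_+-\one_\Omega)\Pi_a+(f_+-\one_\Omega)dx,\\
0\le(f_+-\one_\Omega)\Pi_a\le m_+-m_-+(f_+-f_-)dx .
\end{gather*}
By the monotonicity of the seminorm,
\begin{equation}\label{smoothing}
\|\mu_\Omega\|_r\lesssim\sup_{a,\pm}\|m_\pm\|_r+\delta Lt .
\end{equation}

Let $H_D(\zeta)=\max_{x\in D}x\cdot\zeta$. We use the classical expansion (\cite{He}, \cite[Corollary 7.7.15]{Ho})
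$$
\hat\one_D(\zeta)=A_+(\zeta)\ee(-H_D(\zeta))+A_-(\zeta)\ee(H_D(-\zeta))+O(|\zeta|^{-3}),\qquad|\zeta|\ge1,
$$
where $A_\pm$ are smooth away from $0$ and homogeneous of degree $-2$. Poisson summation gives $\hat m_\pm(\xi)=\sum_k\ee(k\cdot a)\hat f_\pm(k+\xi)$. So for $|\xi|\le c_1:=\frac12\min|k|$, the function $\hat m_\pm(\xi)$ is $O(\log L)$ plus two terms of the form $L'Z(\xi)$, where
\begin{equation}\label{Z}
Z(\xi)=\sum_kA(k+\xi)\,\hat\eta(\delta(k+\xi))\,\ee\big(k\cdot a\pm L'H(k+\xi)\big).
\end{equation}
Here $L'\asymp L$, $A$ is one of $A_\pm$, and $H$ is the support function of $D$ or of $-D$. For all $\xi$ we also have the trivial bound $|\hat m_\pm(\xi)|\lesssim L^3$.

\medskip
\noindent\textbf{Estimate \eqref{middle}.} Take $\delta=L^{-1/2}$ and $\rho=r^{1-\e}$, with $\e$ small. Since $\hat\varphi$ decays rapidly and $r\ge L^{1/6}$,
\begin{equation}\label{localize}
\|m_\pm\|_r^2\lesssim r^{3\e}\int_{|y|\le1}|\hat m_\pm(y/\rho)|^2dy+1 .
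\end{equation}
For dyadic $K$ let $Z_K$ be the part of $Z$ with $|k|\sim K$. Fix a smooth function $\beta\ge\one_{|y|\le1}$ supported in $\{|y|\le2\}$, and expand $\int|Z_K(y/\rho)|^2\beta(y)\,dy$ as a sum over pairs $k,k'$. Each term is an oscillatory integral with phase
$$
\Phi(y)=\pm L'\big(H(k+y/\rho)-H(k'+y/\rho)\big).
$$
Its amplitude, with all derivatives, is $O(K^{-4}(1+\delta K)^{-N})$.

Let $\vartheta$ be the angle between $k$ and $k'$, and suppose that $\vartheta\ge1/K$. The map $\nabla H$ is homogeneous of degree zero. On the sphere it is the inverse of the Gauss map, which is bi-Lipschitz. Therefore $|\nabla H(k)-\nabla H(k')|\asymp\vartheta$, whereas the shift by $y/\rho$ changes $\nabla H$ only by $O(1/(\rho K))$. As $\rho$ is large, $|\nabla\Phi|\asymp L\vartheta/\rho$. All higher derivatives of $\Phi$ are $O(L/(K\rho))$, hence $O(L\vartheta/\rho)$. Three integrations by parts gain the factor $(1+L\vartheta/\rho)^{-3}$.

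For fixed $k$ and $\tau\ge1/K$, the points $k'$ with $\vartheta\le\tau$ lie in a cylinder of length $O(K)$ and radius $O(K\tau)$. So there are $O(K^3\tau^2)$ of them. We bound the pairs with $\vartheta\le\tau_0:=\max(1/K,\rho/L)$ trivially, and sum the others over dyadic values of $\vartheta$. This gives
$$
\int|Z_K(y/\rho)|^2\beta(y)\,dy\lesssim\frac{K^{-4}K^6\tau_0^2}{(1+\delta K)^N}\lesssim\frac{1+K^2r^2/L^2}{(1+\delta K)^N}.
$$
Summing the square roots over $K$, we see that $Z(\cdot/\rho)$ has norm $O(\log L+r/(\delta L))$ in $L^2(|y|\le1)$. By \eqref{smoothing} and \eqref{localize},
$$
\|\mu_\Omega\|_r\lesssim r^{3\e/2}\big(L\log L+L^{1/2}r\big).
$$
This is \eqref{middle}, after renaming $\e$.

\medskip
\noindent\textbf{Estimate \eqref{top}.} Take $\delta=L^{1/25}t^{-14/25}$, so that $L^{-13/25}\le\delta\le L^{-1/2}$. By Lemma \ref{Lem-vdC} below, for $|\xi|\le c_1$,
$$
|\hat m_\pm(\xi)|\lesssim L^{15/14}\delta^{-11/14}+L^{13/14}\delta^{-27/28}.
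$$
The first term equals $L^{26/25}t^{11/25}$, and so does $\delta Lt$. The second is at most $L^{1.43}$, while $L^{26/25}t^{11/25}\ge L^{1.46}$. We have $r^3\int\hat\varphi(r\xi)\,d\xi=\varphi(0)$, and the region $|\xi|>c_1$ contributes $O(L^6r^{-N})$ to $\|m_\pm\|_r^2$. So \eqref{top} follows from \eqref{smoothing}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{Thm-poly}.}
Let $\mathcal P(\rho)$ be the family of sets $\{x:n_i\cdot x\in I_i\text{ for all }i\}$, where the $I_i$ are intervals of length at most $\rho$. Put
\begin{equation}\label{Delta}
\Delta(\rho)=\sup\big\{|\Pi_a(P)-|P||:\ a\in\T,\ P\in\mathcal P(\rho)\big\}.
\end{equation}
This function is nondecreasing, and $\Delta_\Omega\le\Delta(CL)$. By \eqref{superpose}, $|\mu(P)|\lesssim\Delta(\rho)$ for $P\in\mathcal P(\rho)$.

Let $n_1,n_2,n_3$ be linearly independent. Write $\psi((x-y)/r)=\Psi(t)$ in the coordinates $t_i=n_i\cdot(x-y)/r$. Then
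$$
\Psi(t)=\int_{[-1,1]^3}\partial_1\partial_2\partial_3\Psi(s)\,\one\{s_i\le t_i\le1,\ i=1,2,3\}\,ds .
$$
Thus $Q_r(y)$ is a superposition, of bounded total mass, of values $\mu(P)$ with $P\in\mathcal P(C\min(r,L))$. The region of integration in $T_r$ has volume $O(r(L+r)^2)$. Hence
\begin{equation}\label{T-poly}
T_r\lesssim L^2r^{-2}\Delta(Cr)^2\quad(1\le r\le L),\qquad T_r\lesssim\Delta(CL)^2\quad(r\ge L).
\end{equation}
Since $\Delta$ is monotone, for $1\le R\le L$ this gives
\begin{equation}\label{tail-poly}
\int_R^\infty T_r\frac{dr}{r^2}\lesssim L^2\int_R^\infty\Delta(Cr)^2\frac{dr}{r^4}.
\end{equation}

By Lemma \ref{Lem-disc}(i) below, $\Delta_\Omega=o(L^2)$. Fix $R$, divide \eqref{main} by $L^2$, and let $L\to\infty$. In case (a) we get
$$
\limsup_{L\to\infty}\ \sup_z\Big|\frac{E(\Omega)-\M|\Omega|}{L^2}-\int_{\partial D}\sigma_R\,dS\Big|\lesssim\int_R^\infty\Delta(Cr)^2\frac{dr}{r^4}+\frac1R .
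$$
The right-hand side tends to zero as $R\to\infty$, by Lemma \ref{Lem-disc}(ii). Since $B\lesssim B_0$, each $\sigma_R(n_i)$ tends to the finite limit $\sigma(n_i)$. This proves (a).

In case (b) we use only $T_r\ge0$, and get
$$
\liminf_{L\to\infty}\ \inf_z\frac{E(\Omega)-\M|\Omega|}{L^2}\ge\int_{\partial D}\sigma_R\,dS-\frac CR .
$$
The right-hand side tends to $+\infty$ as $R\to\infty$, by Lemma \ref{Lem-sigma}(i). \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{Thm-edge}.}
Let $\e$ be small. By Lemma \ref{Lem-disc}(iii), $\Delta(\rho)\lesssim\rho^\e$. So \eqref{energy} and \eqref{tail-poly} give, for $1\le R\le L/C_1$,
\begin{equation}\label{edge-1}
E(\Omega)-\M|\Omega|=\sum_{j=0}^2\kappa_j(R)L^j+O(R^2L^\e+L^2R^{2\e-3}).
\end{equation}
Here, with the functions $h_j$ of Lemma \ref{Lem-cov},
$$
\kappa_j(R)=\frac12\int U_Rh_j\,dw=\kappa_j(1)+\frac12\int_1^Rb_j(r)\frac{dr}{r^2},\qquad b_j(r)=\int\varphi(v/r)h_j(v)\,dw .
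$$
We need cancellation in the integrals $b_j$, and we obtain it from the bound for $T_r$.

For any bounded measurable set $F$, the mean of $\Pi_a(F+z)$ over $z\in\T$ is $|F|$. Compute as in \eqref{pairs}, with $\varphi(\cdot/r)$ in place of $U_R$. For $r\ge1$ and $L\ge C_1r$ we find
$$
\int_\T\|\mu_{LD+z}\|_r^2\,dz=\int\varphi(v/r)g_{LD}(v)\,dw=c(r)|D|L^3+\sum_{j=0}^2b_j(r)L^j .
$$
By \eqref{interior} and \eqref{T-poly}, the last sum is $O(L^2r^{2\e-2})$. We apply this with the three values $L=C_1r$, $2C_1r$, $3C_1r$. Inverting a fixed Vandermonde matrix, we obtain
$$
|b_j(r)|\lesssim r^{2\e-j},\qquad j=0,1,2 .
$$
Hence $\kappa_j(R)$ has a finite limit $\kappa_j$, and $\kappa_j(R)=\kappa_j+O(R^{2\e-j-1})$. Since $\kappa_2(R)=\int_{\partial D}\sigma_R\,dS$, Lemma \ref{Lem-sigma}(i) gives $\kappa_2=\Sigma(D)$. We set
\begin{equation}\label{kappa}
\kappa(D)=\kappa_1=\frac12\lim_{R\to\infty}\int U_R\,h_1\,dw .
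\end{equation}
The choice $R=L^{2/5}$ in \eqref{edge-1} completes the proof. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{Cor}.}
(a) For orthonormal $n,u$ and $t<1/2$, the set of $\omega\in\Sp$ with $|\omega\times n||\omega\cdot u|\le t$ has measure $O(t\log(1/t))$. So the rotations for which a given flag satisfies $|k|^{1+\e}|k\times n||k\cdot u|\le1$ have measure $O(|k|^{-3-\e}\log(2+|k|))$. This is summable in $k$. The rotations for which one of these products vanishes form a null set. The Borel--Cantelli lemma now gives \eqref{Dioph} almost surely.

The map sending a rotation to the image of $n_i$ is continuous and open. The irrational directions form a residual set, and so does $\{B=\infty\}$ by Lemma \ref{Lem-sigma}(iii). This proves the second assertion.

(b) We use two theorems from \cite[Chapters V and VI]{Sc}. Let $l_1,l_2,l_3$ be independent linear forms with real algebraic coefficients. Schmidt's subspace theorem says that the integer solutions of $|l_1l_2l_3(x)|<|x|^{-\e}$ lie in finitely many proper rational subspaces. Roth's theorem says that a binary linear form with real algebraic coefficients and no nontrivial integer zero is $\gtrsim|x|^{-1-\e}$ in absolute value at nonzero integer points.

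Apply the first theorem to $k\cdot n$, $k\cdot(n\times u)$ and $k\cdot u$. It gives \eqref{Dioph} outside finitely many planes $\lambda^\perp$, with $\lambda\in\Lambda\setminus\{0\}$. On such a plane $|k\times n|\gtrsim|k|$, because $n\cdot\lambda\ne0$, and $|k\cdot u|\gtrsim|k|^{-1-\e}$ by Roth's theorem. So \eqref{Dioph} holds there too. \qed

\section{Appendix: Lattice point tools}

Here we prove the three counting estimates used above. The methods are classical, but we need uniformity in parameters that are usually kept fixed. The first lemma extends Hlawka's bound \cite{Hl}, with a logarithmic loss, to intersections of two translates.

\begin{lem}\label{Lem-lens}
Under the hypothesis of Theorem \ref{Thm-curved}, $\Delta_\Omega\lesssim L^{3/2}\log L$.
\end{lem}

\begin{proof}
Let $F=L'D\cap(L'D-v)$, where $L'\asymp L$ and $v$ is arbitrary. We first show that
\begin{equation}\label{lens-FT}
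|\hat\one_F(k)|\lesssim L|k|^{-2}\log(2+L|k|).
\end{equation}
We may assume that $F$ has interior points. By the positivity of the curvature, $(p-x)\cdot n(p)\gtrsim|p-x|^2/L$ for $x\in L'D$ and $p\in\partial(L'D)$. An outer unit normal of $F$ at $p$ is a nonnegative combination of the normals of those of the two bodies that have $p$ on their boundary. The coefficients add up to at least one. So the same inequality holds for $F$, with any outer unit normal.

Let $V(s)$, $0\le s\le b$, be the area of the section of $F$ orthogonal to $k$ at depth $s$, extended by zero. Put $d(s)=\min(s,b-s)$. Then $b\lesssim L$ and $V(s)\lesssim Ld(s)$ on $[0,b]$. By Brunn's theorem $f=\sqrt V$ is concave on $[0,b]$, so $|f'|\le f/d\lesssim\sqrt{L/d}$.

Let $h=1/(2|k|)$ and $Y(s)=V(s+h)+V(s-h)-2V(s)$. Then $\hat Y(|k|)=-4\hat V(|k|)$ and $\int Y=0$. Hence $4|\hat\one_F(k)|\le\int|Y|=2\int Y_+$. If $d(s)\ge2h$, concavity gives
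$$
Y(s)\le(f(s+h)-f(s))^2+(f(s-h)-f(s))^2\lesssim h^2L/d(s).
$$
The rest of the support of $Y$ has length $O(h)$, and there $|Y|\lesssim Lh$. This proves \eqref{lens-FT}.

Now take $z=0$, $\delta=L^{-1/2}$, and let $F_\pm$ correspond to $L'=L\pm C\delta$. The indicator of $\Omega\cap(\Omega-v)$ lies between $\one_{F_-}*\eta_\delta$ and $\one_{F_+}*\eta_\delta$, and $|F_+\setminus F_-|\lesssim\delta L^2$. Poisson summation and \eqref{lens-FT} give $\Delta_\Omega\lesssim\delta L^2+L\delta^{-1}\log L$.
\end{proof}

The next lemma uses van der Corput's method, which was applied to convex bodies by Kr\"atzel and Nowak \cite{KN}. We need the fourth derivative test \cite[Theorem 5.13]{Ti}. It states that if $\phi$ is real and $|\phi^{(4)}|\asymp\lambda$ on an interval $I$ of length at most $X$, where $X\ge1$, then
$$
\Big|\sum_{j\in I\cap\mathbb Z}\ee(\phi(j))\Big|\lesssim X\lambda^{1/14}+X^{3/4}\lambda^{-1/14}.
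$$

\begin{lem}\label{Lem-vdC}
Uniformly in $a$, in $|\xi|\le c_1$ and in $0<\delta\le1$, the sum \eqref{Z} satisfies
$$
|Z(\xi)|\lesssim L^{1/14}\delta^{-11/14}+L^{-1/14}\delta^{-27/28}.
$$
\end{lem}

\begin{proof}
The function $\partial_v^2H$ is homogeneous of degree $-1$, so
$$
\nabla^4H(\zeta)[\zeta,\zeta,v,v]=2\nabla^2H(\zeta)[v,v].
$$
The right-hand side is positive when $v$ is not parallel to $\zeta$. Hence the quartic form $v\mapsto\partial_v^4H(\zeta)$ is not identically zero, and it is nonzero at some primitive vector $\gamma\in\Lambda^*$. By compactness, the annulus $\{1/2\le|\zeta|\le2\}$ is covered by finitely many balls $\mathcal B$, away from the origin, on each of which $|\partial_\gamma^4H|\asymp1$ for some such $\gamma$.

Split $Z$ by a smooth partition of unity in $k+\xi$, subordinate to the balls $K\mathcal B$ with $K\gtrsim1$ dyadic. The points of one piece lie on $O(K^2)$ lines $k_0+j\gamma$, and on each line $j$ runs over an interval of length $O(K)$. On this interval the fourth derivative of the phase has size $LK^{-3}$. The supremum and the total variation of the amplitude are $O(K^{-2}(1+\delta K)^{-N})$. By partial summation and the fourth derivative test, the piece is
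$$
\lesssim(1+\delta K)^{-N}\big(L^{1/14}K^{11/14}+L^{-1/14}K^{27/28}\big).
$$
It remains to sum over $K$.
\end{proof}

Part (iii) of the last lemma is a version of Skriganov's estimates for polyhedra \cite{Sk}.

\begin{lem}\label{Lem-disc}
Let $D$ be an irrational convex polyhedron, and define $\Delta$ by \eqref{Delta}.
\begin{itemize}
\item[(i)] $\Delta(\rho)=o(\rho^2)$ as $\rho\to\infty$.
\item[(ii)] If $B_0(n_i)<\infty$ for all $i$, then $\int_1^\infty\Delta(\rho)^2\rho^{-4}d\rho<\infty$.
\item[(iii)] If $D$ is strongly Diophantine, then $\Delta(\rho)\lesssim\rho^\e$ for $\rho\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $0<\delta\le1\le\rho$ and $P\in\mathcal P(\rho)$. Enlarge or shrink every interval $I_i$ by $\delta$ at both ends. This gives sets $P_\pm$ of diameter $O(\rho)$, with $|P_+\setminus P_-|\lesssim\delta\rho^2$. The function $\one_P$ lies between $\one_{P_-}*\eta_\delta$ and $\one_{P_+}*\eta_\delta$ at every point.

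By the divergence theorem, $|\hat\one_{P_\pm}(k)|$ is at most $|k|^{-1}$ times the sum of the absolute values of the integrals of $\ee(-k\cdot x)$ over the facets. Each of these is $O(\rho^2)$. By the divergence theorem within the facet, it is also at most $|k\times n|^{-1}$ times the corresponding sum over its edges. The integral over an edge of direction $u$ is $O(\min(\rho,|k\cdot u|^{-1}))$. So Poisson summation gives
\begin{equation}\label{flags}
\Delta(\rho)\lesssim\delta\rho^2+\sum_{(n,u)}\sum_k\frac{(1+\delta|k|)^{-N}}{|k|}\min\Big\{\rho^2,\frac\rho{|k\times n|},\frac1{|k\times n||k\cdot u|}\Big\},
\end{equation}
where the first sum is over flags.

(i) Divide by $\rho^2$, let $\rho\to\infty$ using dominated convergence, and then let $\delta\to0$.

(ii) Consider first the terms with $|k|\sim K$ and $|k\times n|\sim X$, where $X\ge1$. For $Y\ge1$, at most $O(KXY)$ of them have $|k\cdot u|\le2Y$. Apart from the factor $(1+\delta K)^{-N}$, those with $|k\cdot u|\le1$ therefore contribute $O(\rho)$, and each dyadic range $|k\cdot u|\sim Y$ contributes $O(1)$. Altogether, the terms with $|k\times n|>1$ contribute $O(\rho\log^3(2/\delta))$.

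For $j\ge0$ let $p_j$ be the least $|k|$ such that $|k\times n_i|\le2^{1-j}$ for some $i$, and put $\alpha_j=2^{j/2}/p_j$. By \eqref{tube},
$$
\sum_j\alpha_j^2\le\sum_i\sum_k|k|^{-2}\sum_{j\ge0:\ 2^j\le2/|k\times n_i|}2^j\lesssim\sum_i(1+B_0(n_i))<\infty .
$$
The points of $\Lambda^*$ with $|k\times n|\le2^{-j}$, including the origin, are $p_j$-separated and lie within distance one of a line. So the number of nonzero ones with $|k|\le t$ is $O(t/p_j)$, and none is shorter than $p_j$. It follows that
$$
\sum_{|k\times n|\le2^{-j}}\frac1{|k|(1+\delta|k|)}\lesssim\frac1{p_j}\log\Big(2+\frac1{\delta p_j}\Big).
$$
Let $\rho=2^l$ with $l$ large, and choose
$$
\delta=\rho^{-1/2}\alpha_l^*,\qquad\alpha_l^*=\sum_{j=0}^l2^{(j-l)/4}\alpha_j .
$$
By Young's inequality $\sum_l(\alpha_l^*)^2<\infty$. Also $\alpha_l^*\ge\alpha_0\rho^{-1/4}$, so $\rho^{-1}\le\delta\le1$. For $j\le l$ we have $1/(\delta p_j)\le2^{3(l-j)/4}$.

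In \eqref{flags} we bound the minimum by $\rho\,2^{j+1}$ when $2^{-j-1}<|k\times n|\le2^{-j}$ and $j<l$, and by $\rho\,2^l$ when $|k\times n|\le2^{-l}$. We obtain
$$
\Delta(\rho)\lesssim\delta\rho^2+\rho\log^3\rho+\rho^{3/2}\sum_{j=0}^l2^{(j-l)/2}(1+l-j)\alpha_j\lesssim\rho^{3/2}\alpha_l^* .
$$
Thus $\sum_l\Delta(2^l)^22^{-3l}<\infty$, which is (ii).

(iii) Take $\delta=\rho^{-2}$. Group the terms by $|k|\sim K$, $|k\times n|\sim X$ and $|k\cdot u|\sim Y$, with dyadic $K,X,Y$. A nonempty group has $Y\lesssim X\lesssim K$, and $K^{1+\e}XY\gtrsim1$ by \eqref{Dioph}. So there are $O(\log^2(2+K))$ groups for each $K$.

Apply \eqref{Dioph} to the difference of two points of one group. It shows that their values of $k\cdot u$ differ by $\gtrsim K^{-1-\e}/X$. The group therefore has $O(K^{1+\e}XY)$ elements, and it contributes $O(K^\e(1+\delta K)^{-N})$ to \eqref{flags}. Summing over all groups gives $\Delta(\rho)\lesssim\rho^{3\e}$.
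\end{proof}

\section{Further Directions}\label{further}

We close with one consequence of the proof and with some questions that we leave open.

\subsection{The remainder for curved domains}
For $r\ge CL$ the function $Q_r$ is supported in a ball of radius $r$, and its integral is $r^3\mu(\Omega)\int\psi$. Hence $T_r=\|\mu_\Omega\|_r^2\gtrsim\mu(\Omega)^2$, and \eqref{reduced} gives
$$
E(\Omega)-\M|\Omega|-\Sigma(D)L^2\ge c\,\frac{\mu(\Omega)^2}L-CL^{11/6}\log L .
$$
For a Wigner crystal, $\mu(\Omega)/q_1$ is the lattice point discrepancy of $\Omega$. So even a remainder $o(L^2)$ in Theorem \ref{Thm-curved} implies an improvement of Hlawka's bound. A remainder $O(L^\gamma)$ with $\gamma<152/79$ would improve Guo's exponent $231/158$ for the discrepancy of smooth convex bodies \cite{Gu}. We do not expect our exponent $2-1/28$ to be optimal.

\subsection{Facets parallel to lattice planes}
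These are excluded from Theorem \ref{Thm-poly}. Already for short-range potentials, their contribution depends on where the facet falls between two lattice planes \cite{Ro2}. A limit that is uniform in $z$ should not be expected for them in general.

\subsection{Vanishing structure factors}
If $\inf|S(k)|=0$, as for rock salt, Theorem \ref{Thm-poly} leaves undecided the normals with $B(n)<\infty=B_0(n)$. They form a null set, since $B_0\in L^1(\Sp)$. Our smoothing argument discards the cancellation between different sublattices, which would be needed to treat them.

\subsection{Relaxation}
The charges here are frozen at their sites. Real polar surfaces lower their energy by reconstruction \cite{Ta}. It would be interesting to know which surface tension results when the ions near the boundary are allowed to move.

\end{document}
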